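\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{Tight Bounds for Rumor Spreading with Direct Addressing\\ in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In gossip with direct addressing, every node makes one call per round, to any node whose address it has learned. If the initial knowledge of addresses forms a strongly connected graph with $n$ nodes and diameter $D$, then $O(\log D\cdot\log\log n)$ rounds are known to suffice for rumor spreading and resource discovery, and $\Omega(\log D)$ rounds are necessary. We close this gap, except for very small diameters, and find that the answer depends on whether the initial knowledge is symmetric. For undirected graphs we give an algorithm with $O(\log D+\log\log n)$ rounds, which is optimal on every graph of diameter $\log^{\Omega(1)}n$. For directed graphs we give an algorithm with $O(\log D\cdot\log\log n/\log\log D)$ rounds, and we prove a matching lower bound for all $D\ge 2^{(\log\log n)^{\Omega(1)}}$. The algorithms are randomized and address-oblivious. Message size is unrestricted in both the upper and the lower bounds.
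\end{abstract}

\section{Introduction}

In a gossip protocol, the nodes of a network disseminate information in synchronous rounds. In every round each node calls one partner, and it may push information to this partner and pull information from it. The basic task is rumor spreading: one node holds a rumor, and all nodes should receive it in as few rounds as possible. Such protocols are used, for example, to maintain replicated databases~\cite{Demers} and to let the machines of a peer-to-peer system find each other~\cite{HLL}.

In the random phone call model, where partners are drawn uniformly from all $n$ nodes, a rumor needs $\Theta(\log n)$ rounds~\cite{FG,Pittel,KSSV}. Avin and Els\"asser~\cite{AE} showed that this barrier disappears under \emph{direct addressing}, that is, when a node may also call any address it has learned. Their algorithm takes $O(\sqrt{\log n})$ rounds, and Haeupler and Malkhi~\cite{HM14} then proved that the optimal time is $\Theta(\log\log n)$.

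Both results assume that a node can sample from the entire network. Avin and Els\"asser name general graphs as a direction for extending the model. There, each node starts with the addresses of its neighbors in an unknown graph $G$, which may be directed. This is also the setting of the \emph{resource discovery} problem of Harchol-Balter, Leighton and Lewin~\cite{HLL}, in which all nodes have to learn all addresses. For strongly connected graphs of diameter $D$, Haeupler and Malkhi~\cite{HM15} obtained $O(\log D\cdot\log\log n)$ rounds. The only lower bound we are aware of is $\Omega(\log D)$, which holds because distances shrink by at most a constant factor per round.

The two factors in the upper bound correspond to two tasks. Pointer jumping along a shortest path takes $\log D$ rounds, and building large clusters by repeatedly squaring their size takes $\log\log n$ rounds. The question is whether these costs add or multiply.

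\subsection{Our contribution}

We show that the costs add in undirected graphs, and that in directed graphs they multiply, up to a factor $\log\log D$. Our algorithms solve resource discovery and spread any number of rumors at once. They use private coins and do not know $D$.

\begin{theorem}\label{thm:und}
On every connected undirected graph, the algorithm Double-or-Grow delivers all addresses and all rumors to all nodes in $O(\log D+\log\log n)$ rounds, w.h.p.
\end{theorem}

The bound $\Omega(\log D)$ holds for every undirected graph and every source. So Theorem~\ref{thm:und} is optimal on each individual graph with $D=\Omega(\log^{\varepsilon}n)$, for any fixed $\varepsilon>0$. This includes all graphs of maximum degree at most $2^{\log^{1-\varepsilon}n}$. On the remaining graphs the algorithm takes $O(\log\log n)$ rounds, as in the random phone call model.

\begin{theorem}\label{thm:dir}
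On every strongly connected directed graph, Double-or-Grow, with a second choice of parameters, delivers all addresses and all rumors to all nodes w.h.p.\ in
\[
O\!\left(\frac{\log D\cdot\log\log n}{\log\log D}\right)\ \text{rounds.}
\]
\end{theorem}

In particular, $o(\log n)$ rounds suffice whenever $D=n^{o(1)}$. Our third result shows that the expression in Theorem~\ref{thm:dir} is the right one, already for a single rumor.

\begin{theorem}\label{thm:low}
Let $(\log\log n)^{10}\le D<n$. For every randomized algorithm, even one that uses shared coins and knows $n$ and $D$, there are a strongly connected $n$-node graph of diameter at most $D$ and a source from which, with probability $1-o(1)$, spreading a rumor takes
\[
\Omega\!\left(\frac{\log D\cdot\log\log n}{\log\log D+\log\log\log n}\right)\ \text{rounds.}
\]
\end{theorem}

Theorems~\ref{thm:dir} and~\ref{thm:low} match for all $D\ge2^{(\log\log n)^{\varepsilon}}$. For example, at diameter $\Theta(\log n)$ the complexity is $\Theta(\log\log n)$ in undirected graphs and $\Theta((\log\log n)^2/\log\log\log n)$ in directed graphs.

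We briefly describe the ideas. In the algorithm, nodes form teams of increasing levels, and the members of a team pool their calls. In every step, a node either doubles the radius of the ball it knows or advances by exactly one level. A team that cannot explore the balls of its members recruits a larger team from those balls. How much larger depends on the size of the teams that already exist there. In an undirected graph we prove that those teams are at most one level behind, so team sizes grow doubly exponentially. In a directed graph they can lag far behind, since they need not know that anybody is waiting for them.

The lower bound turns this waiting into a construction. Each edge of a long path is hidden among many decoys. Finding it requires a large team, and such a team can be reached only by traversing a decoy. Every decoy is a smaller copy of the same construction. Thus pointer jumping on one scale cannot begin before it has finished on the previous scale, while the diameter grows only linearly with the number of scales.

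\section{Preliminaries -- Gossip with Direct Addressing}\label{sec:prelim}

Let $G=(V,E)$ be a strongly connected directed graph with $n$ nodes and diameter $D$. It is \emph{undirected} if $E$ is symmetric. We identify nodes with their distinct addresses. Initially a node knows $n$ and its own \emph{record}, which consists of its address, the addresses of its out-neighbors, and its rumor if it has one. For $A\subseteq V$, let $B(A,\rho)$ be the set of nodes reachable from $A$ by a path of length at most $\rho$.

In each round, every node may call one node whose address it knows, and the two \emph{partners} exchange messages. New addresses are learned only from messages. As in~\cite{KSSV,AE,HM14}, a node answers all calls it receives. Messages are fixed before the round and may have any size. (Letting an answer depend on the call would save at most a factor two.) We may therefore assume that a node sends its whole state, including its history, to all its partners. Such a protocol is \emph{address-oblivious} in the sense of~\cite{KSSV,AE}: what a node sends does not depend on its partners in the current round.

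Logarithms are binary, $n$ is sufficiently large, and $D$ stands for $\max\{D,4\}$ in asymptotic bounds. We write w.h.p.\ for probability at least $1-n^{-c}$, where $c$ is any desired constant.

The \emph{address set} $K_t(x)$ consists of the addresses that $x$ knows after $t$ rounds, including its own. Given an integer function $\varphi$ on the nodes, the \emph{span} of a set $K$ is $\max_K\varphi-\min_K\varphi$. Since $K_{t+1}(x)$ is the union of $K_t(x)$ and some sets $K_t(y)$ that intersect it, we have the following.

\begin{observation}\label{obs:span}
Every address set induces a weakly connected subgraph. If all address sets have span at most $s$ at time $t$, then they all have span at most $3s$ at time $t+1$.
\end{observation}

If $G$ is undirected and $\varphi$ is the distance from the source, this shows that after $t$ rounds all informed nodes have $\varphi\le2\cdot3^t$. Hence at least $\log_3(D/4)$ rounds are needed, from any source.

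\section{Related Work}

Harchol-Balter et al.~\cite{HLL} solved resource discovery in $O(\log^2n)$ rounds on weakly connected graphs, and Kutten, Peleg and Vishkin~\cite{KPV} gave a deterministic algorithm with $O(\log n)$ rounds. The work closest to ours is the $O(\log D\cdot\log\log n)$ algorithm of Haeupler and Malkhi~\cite{HM15}. Building a virtual topology by pointer jumping is the approach of~\cite{AE}. Clusters whose leader directs the calls of the members, and whose size is repeatedly squared, are the main tool of~\cite{HM14}. We use both ideas.

If calls are confined to the edges of $G$, then $\Omega(D)$ rounds are necessary. With large messages, $O(D+\mathrm{polylog}\,n)$ rounds suffice~\cite{CHKM}; see~\cite{Haeupler} for deterministic algorithms and~\cite{DMP} for small messages. The literature on overlay construction allows direct addressing but restricts communication further~\cite{GHSW,DMMP,CCM}. In particular, Chang, Chen and Mishra~\cite{CCM} turn any connected undirected graph into a star in $O(\log n)$ rounds, with one call per node and round and messages of $O(\log n)$ bits.

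A similar question about sums and products arose for undirected connectivity in massively parallel computation. Andoni et al.~\cite{ASSWZ} obtained $O(\log D\cdot\log\log n)$ rounds, and Behnezhad et al.~\cite{BDELM} improved this to $O(\log D+\log\log n)$; see also~\cite{LTZ} for the PRAM. We take from~\cite{BDELM} the principle that in every step a vertex either gains a level or learns its two-hop neighborhood. Those algorithms inspect all edges in every round and assign memory to vertices from a global pool. Neither is possible here. There are only $n$ calls per round, however dense the graph is, and a team must find its own members. Theorem~\ref{thm:low} shows that these restrictions can rule out an additive bound.

In our lower bound we must account for the fact that the absence of a call carries information. Our notion of affected nodes follows the treatment of this issue for PRAMs by Cook, Dwork and Reischuk~\cite{CDR}.

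\section{Double-or-Grow}\label{sec:upper}

We first present the algorithm, and then prove Theorems~\ref{thm:und} and~\ref{thm:dir} by a common analysis.

\subsection{Algorithm -- Rumor Spreading with Teams}

Let $\Lambda=\lceil c\ln n\rceil$ for a large constant $c$, and initially let $\sigma=\Lambda^{14}$. The algorithm has three phases.

\begin{itemize}
\item[] \textbf{Phase 0} -- the nodes are partitioned into \emph{groups} with sizes in $[\sigma,2\sigma)$. Every group has a leader, which its nodes know. This phase is described in Lemma~\ref{lem:groups}.
\item[] \textbf{Phase 1} -- the groups perform a sequence of \emph{steps} of $O(1)$ rounds each, in which they collect records and form teams of levels $0,\dots,L$, where $L<\Lambda$.
\item[] \textbf{Phase 2} (directed graphs only) -- the teams of level $L$ are cut into new, larger groups, $\sigma$ is increased accordingly, and Phase~1 starts afresh.
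\end{itemize}

We now describe Phase~1. It is governed by $L$ and by a function $\pi$, where
\[
\pi(\ell)=\max\{\ell-1,0\}\ \text{ for undirected graphs},\qquad \pi(\ell)=0\ \text{ for directed graphs}.
\]
Put $x_0=1$ and
\[
q_\ell=\big\lfloor(\sigma x_{\pi(\ell)})^{1/14}\big\rfloor,\qquad
x_{\ell+1}=q_\ell x_\ell,\qquad
M_\ell=q_\ell^5x_\ell,\qquad
N_\ell=\lfloor\sigma/\Lambda\rfloor\,x_\ell .
\]
Note that $q_\ell\ge\Lambda\ge16$.

\paragraph{Groups and teams.}
A group can act as a single machine that makes $\sigma$ calls in three rounds. Its nodes call the leader to obtain its state and their instructions, make one call each, and call the leader again to report. A call to any node of a group reaches the leader of that group in this way. From now on the actors are the groups.

A \emph{team} of level $\ell$ is a set of at least $x_\ell$ groups, its \emph{members}, together with a group called its \emph{captain}, which the members know. The captain need not be a member. Teams of the same level have disjoint sets of members, and a group never leaves a team during Phase~1. A team \emph{covers} the nodes of its members. Initially every group is a team of level $0$, and there are no other teams.

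A group is a member of at most $L+1\le\Lambda$ teams, and it reserves $\lfloor\sigma/\Lambda\rfloor$ of its calls for each level. Hence in $O(1)$ rounds all captains can simultaneously communicate with their members, and a captain of level $\ell$ can have $N_\ell$ calls made on its behalf.

Every group $A$ also has a counter $\ell(A)$, its \emph{level}, which is initially $0$. In step $t=0,1,\dots$ its \emph{radius} is $2^{t-\ell(A)}$. We will maintain the following invariants at the beginning of each step.
\begin{itemize}
\item[(I1)] Every group $A$ is a member of a team of each level $0,\dots,\ell(A)$, and possibly of teams of higher levels.
\item[(I2)] If $\ell(A)<L$ and $A$ has radius $\rho$, then $A$ knows the records of all nodes in $B(A,\rho-1)$. In particular, it knows the set $B(A,\rho)$.
\end{itemize}

\paragraph{One step.}
First, all captains collect the states of their members. A member $A$ of a team of level $\ell$ is \emph{active} in this team if $\ell(A)=\ell<L$. In step $t$, every team $C$ of level $\ell$ that has active members computes
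\[
U(C)=\bigcup_{A\text{ active in }C}B(A,2^{t-\ell})
\]
and proceeds as follows.

\begin{enumerate}
\item \textbf{Search.} To \emph{probe} an address $u$, the team calls $u$, learns which team of level $\pi(\ell)$ covers $u$, and calls the captain of that team to obtain the states of all its members. That team is now \emph{found}. The team $C$ probes $N_\ell$ independent uniform samples from $U(C)$. If the found teams leave at most $N_\ell$ addresses of $U(C)$ uncovered, then $C$ probes all of these as well.

\item \textbf{Decision.} The first applicable case is taken.
\begin{itemize}
\item[(a)] Some member of $C$ or of a found team belonged to a team of level $\ell+1$ at the beginning of the step. Then one such team becomes the \emph{target} of $C$.
\item[(b)] The found teams cover $U(C)$. Then the captain of $C$ hands all records it has collected to the nodes covered by $C$ and by the found teams. We say that the active members of $C$ \emph{double}.
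\item[(c)] Otherwise $C$ becomes a \emph{requester}. It chooses a list $W(C)$ of exactly $M_\ell$ members of found teams, and notifies them through their captains.
\end{itemize}

\item \textbf{Recruiting.} This is done separately for each level $\ell$, with independent coins. Every listed group becomes a \emph{center} with probability $\Lambda/M_\ell$, and the requesters learn the centers on their lists. Then every group flips a fair coin. On heads, if it is a member of a requester $C$, it applies to a uniformly random center in $W(C)$, if there is one. On tails, if it is listed, it applies to a uniformly random requester that lists it.

Every center and every requester with at least $x_{\ell+1}$ applicants founds a team of level $\ell+1$ whose members are these applicants. Its captain is the center, or the captain of the requester. A requester $C$ takes as its target a team founded by itself or by a center in $W(C)$.

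\item \textbf{Promotion.} In cases (a) and (c), every active member of $C$ raises its level by one. It joins the target of $C$, unless it already belongs to a team of level $\ell+1$.
\end{enumerate}

A requester communicates with its listed groups through the captains of at most $2N_\ell$ found teams. Applying and joining cost a group $O(1)$ calls per level. So a step takes $O(1)$ rounds.

\subsection{Analysis of the Algorithm}

We start with an overview. Lemma~\ref{lem:groups} implements Phase~0. The next three lemmas show that a step can be carried out as described. By Lemma~\ref{lem:lag}, every probed address is covered by a team of level $\pi(\ell)$; this is the only place where the symmetry of undirected graphs is used. By Lemma~\ref{lem:search}, a requester has found enough groups for its list, and by Lemma~\ref{lem:recruit} it obtains a target. Lemma~\ref{lem:progress} then verifies the invariants and bounds the number of steps.

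The first part of the following proof is the hooking technique of~\cite{SV,AS}, stopped early.

\begin{lemma}\label{lem:groups}
Phase 0 can be performed in $O(\log\log n)$ rounds, w.h.p.
\end{lemma}

\begin{proof}
We first build a rooted forest in which every tree has at least $\sigma$ nodes. Each node $v$ has a parent $p(v)$. Roots are their own parents, and initially all nodes are roots. For a tree $F$ let $h(F)$ be the maximum of $1$ and its height, and call $F$ a \emph{star} if $h(F)=1$. By calling their parents $O(1)$ times, the nodes find out whether they are in a star, and the root of a star learns the records of its nodes.

In one iteration, the root of every star other than $V$ picks an out-neighbor $u$ of the star that lies outside it, calls $u$, and learns $p(u)$. Such a $u$ exists by strong connectivity. To \emph{hook} means to adopt the learned node $p(u)$ as parent and to notify it. In a first pass, the root hooks if $u$ is not in a star, or if $p(u)$ has a smaller address than the root. In a second pass, all stars that have neither hooked nor been hooked onto hook. Finally, every node replaces its parent by its grandparent.

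Hooking creates no cycle. A cycle would consist of stars. A hook of the first pass cannot be followed on it by a hook of the second pass, so all its hooks belong to the same pass. But addresses of roots decrease along hooks of the first pass and increase along hooks of the second.

Suppose that the forest is not a single star. Consider a tree after hooking, and let $H$ be the sum of $h(F)$ over the old trees $F$ it contains. Then $H\ge2$, since every star has been joined with another tree. Its height is at most $H$, since a hook into $F$ ends at depth at most $h(F)-1$. After the pointer jump, its value of $h$ is at most $\lceil H/2\rceil\le2H/3$. Thus $\min_F|F|/h(F)$ grows by a factor of at least $3/2$ per iteration, and after $O(\log\sigma)$ iterations all trees have at least $\sigma$ nodes.

Fix this forest, and measure distances in it. Every node can learn its neighborhood of radius $R$ in $O(\log R)$ rounds. For $i=0,\dots,\lceil\log R\rceil$ it calls its ancestor at distance $2^i$ (or the root), which it knows by pointer jumping. It has then heard from all descendants within distance $R$. The same calls are repeated, after which it has this information from all ancestors within distance $R$.

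Luby's algorithm~\cite{Luby} computes a maximal independent set in $O(\log n)$ rounds of communication between neighbors, w.h.p. Apply it to the graph that joins nodes at forest distance at most $2\sigma$. With $R=O(\sigma\log n)$, and with the random bits drawn in advance, every node can simulate it locally and determine a nearest selected node. It calls this node. A selected node is called by all other nodes within distance $\sigma$, so together with them it collects at least $\sigma$ nodes. It cuts the collected nodes into groups with sizes in $[\sigma,2\sigma)$ and appoints leaders. The total time is $O(\log\sigma+\log R)=O(\log\log n)$.
\end{proof}

In the next three lemmas we fix a step $t$. We assume that all earlier steps were carried out as described and that the invariants have held so far. We fix a team $C$ of level $\ell$ with active members, and drop the index $\ell$ from $q,x,M,N$.

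\begin{lemma}\label{lem:lag}
Every node of $U(C)$ is covered by a team of level $\pi(\ell)$.
\end{lemma}

\begin{proof}
This is trivial if $\pi(\ell)=0$, so let $G$ be undirected. Let $A$ be active in $C$, and let $A'$ be a group of level $\ell'$ that meets $B(A,2^{t-\ell})$. By (I1) it suffices to show that $\ell'\ge\ell-1$.

Suppose that $\ell'<\ell$. In each earlier step, $A'$ either doubled or was promoted. Since $\ell'<\ell\le t$, it doubled at least once. Let $t_0$ be the last step in which it did so, and let $\ell_0$ be its level in that step. Then $\ell'=\ell_0+(t-t_0-1)$, so its radius in step $t_0$ was
\[
2^{t_0-\ell_0}=2^{t-1-\ell'}\ge2^{t-\ell}.
\]
As distances are symmetric, the ball of this radius around $A'$ meets $A$. The team of $A'$ was in case (b) in step $t_0$, so $A$ was a member of a found team. Case (a) did not apply, so by (I1) the level of $A$ at the beginning of step $t_0$ was at most $\ell_0$. Levels grow by at most one per step, and therefore $\ell\le\ell_0+(t-t_0)=\ell'+1$.
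\end{proof}

The next proof uses the union bound known as Occam's razor~\cite{BEHW}.

\begin{lemma}\label{lem:search}
W.h.p., the teams found by $C$ cover $U(C)$ or have at least $M$ members in total.
\end{lemma}

\begin{proof}
Let $U=U(C)$, $y=x_{\pi(\ell)}$, $m=M/y\ge1$ and $\varepsilon=m\Lambda/N$. Since $N\ge\sigma x/(2\Lambda)$, $\Lambda\le q$ and $\sigma y\ge q^{14}$, we have
\[
\varepsilon\le\frac{2q^5\Lambda^2}{\sigma y}\le2q^{-7}.
\]
There are at most $(n+1)^m$ families of fewer than $m$ teams of level $\pi(\ell)$. A fixed family that leaves more than $\varepsilon|U|$ nodes of $U$ uncovered covers all $N$ samples with probability at most $e^{-\varepsilon N}=e^{-m\Lambda}$. So w.h.p.\ this happens for none of these families.

Now suppose that the teams found by the samples have fewer than $M$ members. Then there are fewer than $m$ of these teams, so they leave at most $\varepsilon|U|\le|U|/2$ nodes of $U$ uncovered. They cover fewer than $2\sigma M$ nodes, and hence $|U|\le4\sigma M$. The number of uncovered nodes of $U$ is therefore at most
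\[
4\sigma M\varepsilon\le\frac{8\sigma x}{q^2}\le\frac{\sigma x}{2q}\le N .
\]
All of them are probed in the second part of the search.
\end{proof}

\begin{lemma}\label{lem:recruit}
If $C$ is a requester, then w.h.p.\ $C$ or a center in $W(C)$ founds a team.
\end{lemma}

\begin{proof}
Call a group \emph{popular} if at least $q^3$ requesters of level $\ell$ list it. Suppose first that at least half of the groups in $W(C)$ are not popular. Each of these applies to $C$ independently with probability at least $1/(2q^3)$. The expected number of applicants of $C$ is then at least $M/(4q^3)=q^2x/4$.

Otherwise, $W(C)$ contains a popular center with probability at least $1-e^{-\Lambda/2}$. By a Chernoff bound, w.h.p.\ no list contains more than $2\Lambda$ centers. Fix a choice of centers with both properties, and a popular center in $W(C)$. The requesters that list it are disjoint, so they have at least $q^3x$ members. Each of these members applies to it independently with probability at least $1/(4\Lambda)\ge1/(4q)$. Again the expected number of applicants is at least $q^2x/4$.

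Since $q^2x/4\ge2qx$, in both cases a Chernoff bound gives at least $qx=x_{\ell+1}$ applicants with probability at least $1-e^{-qx/4}\ge1-e^{-\Lambda/4}$.
\end{proof}

\begin{lemma}\label{lem:progress}
W.h.p., after $L+\lceil\log D\rceil+1$ steps, all groups have level $L$ or all nodes know all records.
\end{lemma}

\begin{proof}
The invariants hold initially. Suppose that they hold up to the beginning of step $t$. By Lemmas~\ref{lem:lag}--\ref{lem:recruit}, w.h.p.\ the step is carried out as described.

Case (a) does not apply to a requester. So no group that applies in the recruiting for level $\ell$ already belongs to a team of level $\ell+1$. Each group applies at most once for this level, and hence the teams of level $\ell+1$ remain disjoint. The promotion rule preserves (I1).

A promoted group keeps its radius, so (I2) continues to hold for it. Now let $A$ have level $\ell$ and radius $\rho$, and suppose that it doubles. Every $u\in B(A,\rho)$ lies in a member $A'$ of a found team. Since case (a) does not apply, (I1) gives $\ell(A')\le\ell<L$. So $A'$ has radius at least $\rho$, and by (I2) it knows the records of $B(u,\rho-1)$. Thus $A$ receives the records of $B(A,2\rho-1)$, as required. A union bound over all teams and steps completes the induction.

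A group whose level is below $L$ at the end has doubled at least $\lceil\log D\rceil+2$ times, so it once doubled with radius at least $D$. In that step its team had $U(C)=V$ and found teams covering $V$. The captain then collected all records and handed them to all nodes.
\end{proof}

We are now ready to prove the upper bounds. We use that $\lfloor z\rfloor\ge\sqrt z$ for $z\ge4$, which gives
\begin{equation}\label{eq:q}
\log q_\ell\ge\tfrac1{28}\log(\sigma x_{\pi(\ell)}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:und}]
Let $L$ be the smallest index with $\sigma x_L>n$. By~\eqref{eq:q}, for $\ell\ge1$ we have $\log(\sigma x_{\ell+1})\ge\frac{29}{28}\log(\sigma x_{\ell-1})$. Hence $L=O(\log\log n)$, and in particular $L<\Lambda$. A team of level $L$ would cover more than $n$ nodes, so no group reaches level $L$. By Lemmas~\ref{lem:groups} and~\ref{lem:progress}, w.h.p.\ all nodes know all records after $O(\log D+\log\log n)$ rounds.
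\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Suppose first that the nodes know an integer $k$ with $\max\{32,\log D\}\le k<\Lambda$. Run Phase~1 with $L=k$ for $2k+1$ steps. By Lemma~\ref{lem:progress}, w.h.p.\ either we are done, or the teams of level $k$ partition the groups. In the second case each of these teams covers at least $\sigma'=\sigma x_k$ nodes. In Phase~2 its captain cuts these nodes into groups with sizes in $[\sigma',2\sigma')$ and appoints leaders, which takes $O(1)$ rounds. Then Phase~1 is restarted with $\sigma'$ in place of $\sigma$.

Since $\pi\equiv0$, inequality~\eqref{eq:q} gives $\log\sigma'\ge(1+k/28)\log\sigma$. The second case is impossible once $\sigma'>n$. So we are done after $O(1+\log\log n/\log k)$ repetitions. As $\log k=O(\log\log n)$, this is a total of $O(k\log\log n/\log k)$ rounds, on a schedule that depends only on $n$ and $k$.

If $D$ is unknown, try $k=32,64,128,\dots$, each time starting from the groups of Phase~0 and following the schedule for $k$. If $k$ is too small, a node that cannot follow the rules stays idle until the next attempt. The first $k\ge\log D$ succeeds w.h.p. The costs grow geometrically, so this attempt dominates the running time.
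\end{proof}

\section{A Lower Bound for Directed Graphs}\label{sec:lower}

We first describe a random graph, and then show that every deterministic algorithm is slow on it.

\subsection{Construction -- Paths with Hidden Edges}

Let $k,\tau\ge1$ be integers. The construction has $k$ scales, and each of them will cost $\tau$ rounds. Put
\[
T=k\tau,\qquad h=242\,T^2,\qquad s=3^\tau h(T+1),\qquad r=8sT .
\]
We define \emph{gadgets} $S_0,\dots,S_k$. A gadget has an \emph{entry}, which is one of its nodes, and an \emph{exit}, which is a node outside it. Every node of the gadget has a \emph{position} in $\{1,\dots,r\}$, and the exit has position $r+1$. Let $m_i$ be the number of nodes of $S_i$.

The gadget $S_0$ is a directed path on $r$ nodes, numbered by their positions, with an edge from the last node to the exit. Its entry is the first node.

For $i\ge1$ let $\Delta_i=m_{i-1}^{8T}$. The gadget $S_i$ consists of $r$ \emph{blocks}, and all nodes of block $j$ have position $j$ in $S_i$. Block $j$ contains:
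\begin{itemize}
\item a \emph{hub} $v_j$, with edges to $\Delta_i$ nodes called \emph{relays};
\item a \emph{funnel} $w_j$;
\item for each relay, a \emph{decoy} copy of $S_{i-1}$ with exit $w_j$, and an edge from the relay to its entry; the relay and its decoy form a \emph{branch};
\item one \emph{return} copy of $S_{i-1}$ with exit $v_j$, and an edge from $w_j$ to its entry.
\end{itemize}
One relay $u_j$ of block $j$, chosen uniformly at random, has an additional \emph{hidden edge} to $v_{j+1}$. Here $v_{r+1}$ denotes the exit of $S_i$. The entry of $S_i$ is $v_1$. All choices, in all blocks of all copies, are independent. They are the only randomness; the addresses are fixed in advance.

The graph $G$ consists of $S_k$, its exit $z$, an edge from $z$ to the entry, and $n-m_k-1$ further nodes joined to $z$ in both directions. The rumor starts at $z$.

\begin{lemma}\label{lem:size}
We have $m_i\le m_{i-1}^{11T}$ for $i\ge1$. If $m_k<n$, then $G$ is strongly connected and has diameter at most $13rk\le10^5\,3^\tau T^5$.
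\end{lemma}

\begin{proof}
With $m=m_{i-1}\ge r\ge4$, we have $m_i\le r(\Delta_i+1)(m+2)\le m^{8T+3}\le m^{11T}$.

In every gadget the exit is within distance $2r$ of the entry. From the entry of $S_i$, the entry of any decoy is within distance $2r$, any funnel within $4r$, and the entry of any return copy within $4r+1$. From a funnel, the exit of $S_i$ is within distance $4r+1$, through the return copy and the hubs. By induction, every node of $S_i$ is reached from the entry, and reaches the exit, in at most $r(5i+1)$ hops. So the diameter of $G$ is at most $2r(5k+1)+3\le13rk$. Finally, $r\le3872\cdot3^\tau T^4$ and $k\le T$.
\end{proof}

\subsection{Analysis of the Construction}

Fix a deterministic algorithm, that is, a rule that maps the state of a node to a known address or to no call. We extend the rule arbitrarily to states that cannot occur in a proper run. In the execution \emph{restricted} to a set $X$, only the nodes of $X$ are present. They have their usual initial states, and calls to absent nodes remain unanswered. Observation~\ref{obs:span} also holds for restricted executions.

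A copy of $S_i$ is \emph{slow} if, in the execution restricted to it, all address sets have span at most $s$ up to time $i\tau$, with respect to the positions of this copy. This property depends only on the random choices inside the copy. Our aim is to show that $S_k$ is very likely to be slow.

The proof has three parts. Lemma~\ref{lem:perturb} bounds the speed at which additional nodes can change an execution, however many calls they make. A funnel may gather a huge team early on, but Lemma~\ref{lem:funnel} shows that a funnel surrounded by slow copies can be ignored. Lemmas~\ref{lem:trial} and~\ref{lem:gate} show that without the funnels, most hidden edges remain undiscovered. Lemma~\ref{lem:slow} combines these facts.

\begin{lemma}\label{lem:perturb}
Let $\mathcal E$ and $\mathcal E'$ be the executions restricted to $X$ and to $X'\supseteq X$, let $\varphi$ be an integer function on the nodes, and let $t^*\le T$. Suppose that
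\begin{itemize}
\item[(i)] all nodes of $X'\setminus X$ and all their out-neighbors have $\varphi\le1$;
\item[(ii)] up to time $t^*$, every address set of $\mathcal E$ that contains a node with $\varphi\le1+2sT$ has span at most $s$.
\end{itemize}
Call a node of $X'$ \emph{affected} at time $t$ if it lies in $X'\setminus X$ or its states in $\mathcal E$ and $\mathcal E'$ differ. Then at any time $t\le t^*$, affected nodes know only addresses with $\varphi\le1+2st$, in both executions.
\end{lemma}

\begin{proof}
For $t=0$ this is (i). Assume the claim at time $t<t^*$, put $b=1+2st$, and let $x$ be affected at time $t+1$.

We first show that $\varphi\le b+s$ on $K_t(x)$, in both executions. This is clear if $x$ is affected at time $t$. If it is not, then in one of the executions it calls, or is called by, a node affected at time $t$. Otherwise it would have the same partners and receive the same messages in both executions. So $K_t(x)$ contains a node with $\varphi\le b$, namely the called node or $x$ itself, and (ii) applies.

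Now let $y$ be a partner of $x$ in round $t+1$ of either execution. If $y$ is affected at time $t$, then $\varphi\le b$ on $K_t(y)$. If not, then $K_t(y)$ is an address set of $\mathcal E$ that intersects $K_t(x)$, and (ii) gives $\varphi\le b+2s$ on $K_t(y)$. Hence $\varphi\le b+2s$ on $K_{t+1}(x)$.
\end{proof}

For the next three lemmas, fix a copy of $S_i$ with $1\le i\le k$, and put $t^*=(i-1)\tau$ and $m=m_{i-1}$. A block is \emph{clean} if all its $\Delta_i+1$ copies of $S_{i-1}$ are slow. Let $\mathcal F$ be the execution restricted to $S_i$. Let $\mathcal F^\circ$ be the execution restricted to $S_i$ without the funnels of the clean blocks.

\begin{lemma}\label{lem:funnel}
At time $t^*$, every address set of $\mathcal F$ is an address set of $\mathcal F^\circ$ or lies within one block.
\end{lemma}

\begin{proof}
We define a \emph{depth}, which measures the distance from the funnels of clean blocks. These funnels have depth $0$. In a clean block, a node at position $p$ of a decoy has depth $r+1-p$, and a node at position $p$ of the return copy has depth $p$. All other nodes, including the exit of $S_i$, have depth $r+1$.

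Let $X$ be the union of the copies of $S_{i-1}$ in clean blocks. In the execution restricted to $X$ these copies do not interact. They are slow, so up to time $t^*$ all address sets have span at most $s$ with respect to depth.

Apply Lemma~\ref{lem:perturb} to this execution and $\mathcal F^\circ$, with $\varphi=r+1-\text{depth}$. The added nodes are the hubs, the relays and the nodes of blocks that are not clean. They have $\varphi=0$, and their out-neighbors have $\varphi\le1$. It follows that up to time $t^*$, every address set of $\mathcal F^\circ$ has span at most $s$ or contains only nodes of depth at least $r-2sT$.

Since $r-2sT>1+2sT$, we can apply Lemma~\ref{lem:perturb} a second time, to $\mathcal F^\circ$ and $\mathcal F$ with $\varphi=\text{depth}$. The added funnels have depth $0$ and their out-neighbors have depth $1$. So at time $t^*$ an affected node knows only addresses of depth at most $1+2sT\le r$. In particular it knows neither a hub nor the exit. Its address set is weakly connected, and every edge between two blocks ends in a hub. Hence this set lies within one block.
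\end{proof}

The \emph{trial} of block $j$ is the following auxiliary execution. The nodes present are those of block $j$ other than $w_j$ and, if $j>1$, those of the branch of $u_{j-1}$. The hidden edge of block $j$ is omitted, so the trial does not depend on the choice of $u_j$. A branch of block $j$ is \emph{opened} when its relay is first called from outside the branch.

\begin{lemma}\label{lem:trial}
At most $m^{6T}$ branches are opened in the first $T$ rounds of a trial. A branch has no contact with the other nodes before it is opened.
\end{lemma}

\begin{proof}
Until its first contact, a branch knows no outside address except that of the absent funnel, and its only address known outside is that of its relay. This proves the second claim.

Let $a_t$ be the number of present nodes outside the unopened branches at time $t$. Only these nodes can open a branch, each of them makes one call per round, and a branch has $m+1$ nodes. Thus $a_0\le2m+2$ and $a_{t+1}\le(m+2)a_t$. It follows that $a_T\le(m+2)^{T+2}\le m^{6T}$.
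\end{proof}

Block $j$ is \emph{bad} if it is not clean, or if the branch of $u_j$ is opened in the first $T$ rounds of its trial.

For a clean block $j$, we call the edge $(v_j,u_j)$ \emph{gate $j$}. Among the nodes present in $\mathcal F^\circ$, those in the branch of $u_j$ or in later blocks are \emph{after} the gate, and the others are \emph{before} it. Since $w_j$ is absent, the gate is the only edge between the two sides. A call between the two sides \emph{crosses} the gate. Until the first crossing, the only address of either side that is known on the other side is $u_j$.

\begin{lemma}\label{lem:gate}
Let $0\le t\le T$. If no block with index in $[j-t,j]$ is bad, then gate $j$ is not crossed in the first $t$ rounds of $\mathcal F^\circ$.
\end{lemma}

\begin{proof}
We use induction on $t$; the case $t=0$ is trivial. For $t\ge1$, the induction hypothesis shows that neither gate $j$ nor gate $j-1$ (if $j>1$) is crossed in the first $t-1$ rounds. Let $Y$ be the set of nodes before gate $j$ and, if $j>1$, after gate $j-1$. A crossing of gate $j$ in round $t$ must be a call to $u_j$. The caller must lie in $Y$, because the nodes before gate $j-1$ do not know $u_j$.

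In the first $t-1$ rounds of $\mathcal F^\circ$, the nodes of $Y$ have no partner outside $Y$. The nodes present in the trial of block $j$ are those of $Y$ and of the branch of $u_j$. This branch is not opened within $T$ rounds, so in the trial, too, the nodes of $Y$ have no partner outside $Y$. In both executions, their states at time $t-1$ are therefore those of the execution restricted to $Y$, and they make the same calls in round $t$. In the trial none of them calls $u_j$.
\end{proof}

\begin{lemma}\label{lem:slow}
For $0\le i\le k$, every copy of $S_i$ is slow with probability at least $1-m_i^{-11T}$.
\end{lemma}

\begin{proof}
A copy of $S_0$ is always slow, since its address sets have span at most $1$ at time $0$. Let $i\ge1$, and assume the claim for $i-1$.

We first show that $S_i$ is slow if it has fewer than $h$ bad blocks. Call block $j$ \emph{safe} if no block with index in $[j-T,j]$ is bad. Fewer than $h(T+1)$ blocks are not safe. By Lemma~\ref{lem:gate}, the gate of a safe block $j$ is not crossed in $\mathcal F^\circ$ up to time $t^*$. So at that time no address set of $\mathcal F^\circ$ contains both a position smaller than $j$ and a position larger than $j$. All these sets therefore have span at most $h(T+1)$. By Lemma~\ref{lem:funnel} the same holds in $\mathcal F$. By Observation~\ref{obs:span}, the spans in $\mathcal F$ at time $t^*+\tau=i\tau$ are at most $3^\tau h(T+1)=s$. Since address sets only grow, $S_i$ is slow.

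It remains to bound the number of bad blocks. Whether block $j$ is bad is determined by the choices in blocks $1,\dots,j$. Condition on the choices in blocks $1,\dots,j-1$. By the induction hypothesis, block $j$ fails to be clean with probability at most $(m^{8T}+1)m^{-11T}\le m^{-2}$. Since $u_j$ is independent of the trial, Lemma~\ref{lem:trial} shows that its branch is opened with probability at most $m^{6T}/m^{8T}\le m^{-2}$. Hence any $h$ given blocks are all bad with probability at most $(2m^{-2})^h$. Using $4\le r\le m$ and Lemma~\ref{lem:size}, the probability of having at least $h$ bad blocks is at most
\[
\left(\frac{2r}{m^2}\right)^{h}\le m^{-h/2}=m^{-121T^2}\le m_i^{-11T}.\qedhere
\]
\end{proof}

We are now ready to prove the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Put $\lambda=\log\log n$ and $\mu=\log\log D+\log\lambda$. We have to prove a bound of $\Omega(\lambda\log D/\mu)$. If $\lambda<8\mu$, it follows from the bound $\log_3(D/4)$ of Section~\ref{sec:prelim}, applied to any undirected $n$-node graph of diameter $D$. So let $\lambda\ge8\mu$, and choose
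\[
\tau=\left\lfloor\frac{\log D}{8}\right\rfloor,\qquad k=\left\lfloor\frac{\lambda}{4\mu}\right\rfloor .
\]
Then $T=k\tau=\Omega(\lambda\log D/\mu)$ and $T\le\lambda\log D=2^\mu$. Since $3^\tau\le D^{1/4}$ and $\lambda^5\le D^{1/2}$, for large $n$ we have
\[
13rk\le10^5\,3^\tau T^5\le10^5D^{3/4}\log^5D\le D .
\]
In particular $\log r\le\log D\le2^{\lambda/8}$. Also $11T\le2^{2\mu}$, so by Lemma~\ref{lem:size}
\[
\log m_k\le(11T)^k\log r\le2^{\lambda/2}\cdot2^{\lambda/8}<\log n .
\]
Thus $G$ is well defined, has $n$ nodes, and has diameter at most $D$.

Fix all coins of the algorithm, and suppose that $S_k$ is slow. Apply Lemma~\ref{lem:perturb} with $X=S_k$, $X'=V$ and $t^*=T$. Let $\varphi=\min\{p,r+1-p\}$ for a node at position $p$ of $S_k$, and $\varphi=0$ outside $S_k$. Condition (i) holds because the entry has position $1$. Condition (ii) holds because spans with respect to $\varphi$ are at most the spans with respect to position. The nodes of block $r/2$ have $\varphi=4sT>1+2sT$, so they are not affected at time $T$. Their states are the same as in an execution without $z$, and they have not received the rumor.

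By Lemma~\ref{lem:slow}, for every outcome of the coins this happens with probability at least $1-m_k^{-11T}=1-o(1)$ over the choice of $G$. By averaging, there is a fixed $G$ for which it happens with probability $1-o(1)$ over the coins.
\end{proof}

\section{Discussion -- Small Diameters and Small Messages}

A node can recognize that it has all records, because only then is its set of records closed under taking out-neighbors. It then knows $D$ and can compute when to stop. Once all addresses are known, every further rumor can be spread in two rounds through the node with the smallest address. If the nodes do not know whether $G$ is undirected, they can run both versions of the algorithm in alternate rounds.

Our bounds leave a gap for very small diameters. For undirected graphs with $D=\log^{o(1)}n$, we do not know whether the additive term $\log\log n$ is necessary. The lower bound of~\cite{HM14} does not decide this, since there the nodes do not know the addresses of their neighbors in advance. For directed graphs, Theorems~\ref{thm:dir} and~\ref{thm:low} differ by a factor $O(1+\log\log\log n/\log\log D)$ when $D\ge(\log\log n)^{10}$, and for smaller $D$ we claim no new lower bound.

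Finally, our algorithms use large messages and assume that nodes do not fail. It remains open on which graphs a single rumor can be spread equally fast with short messages, and whether the robustness achieved in~\cite{AE,HM14} extends to general graphs.

\end{document}
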